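\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{lemmaA}{Lemma A}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Consensus thresholds for opinion updating\\ with endogenous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When do people who choose their own peers end up agreeing? In the model of Bolletta and Pin, the answer depends on the benefit $V$ of a connection and on the flexibility $f$ of opinions. We study large societies with uniformly distributed initial opinions. For every $f$, we prove that an initial network diameter of at most three leads to consensus, a rule that previously rested on simulations. This lowers the known sufficient bound on $V$ for every $f$, by a factor of up to $9/4$. We then locate the transition for very flexible agents: as $f\to1$, consensus gives way to two permanent camps at $V=(1+o(1))\,(5(1-f)/32)^{2/3}$. The critical diameter is therefore unbounded, and the earlier condition for disagreement, $V<f/16$, is not sufficient.
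\end{abstract}

\section{Introduction}

Opinions and friendships shape each other. People move toward the views of their peers, and they replace peers whose views have become costly to accommodate. The first force favors agreement, while the second can divide a society for good. It would be useful to tell which force will prevail from an early observation of the network.

\citet{BP} propose a model for this question. Agents obtain a benefit $V$ from each connection, and give weight $f$ to conformity and weight $1-f$ to consistency with their past opinion. For a large society with uniform initial opinions, their Propositions 5 and 6 state that there is consensus if $V>f(4-3f)/16$ and lasting disagreement if $V<f/16$.\footnote{Numbered references to that paper are to its arXiv version of May 2024.} Combining these statements with simulations, they arrive at a rule based on the diameter of the first network. A diameter of at most three predicts consensus, and a diameter of at least five predicts disagreement.

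Our first result proves the first half of this rule, for every level of flexibility. We obtain consensus whenever
\[
V\ \ge\ \frac{f(4-3f)}{4\,(1+\sqrt{4-3f})^2}.
\]
This region strictly contains the earlier one and covers all parameters with initial diameter at most three. In it, the network becomes complete after about $10/f$ periods at the latest, however large the society.

Our second result determines where consensus breaks down when agents are very flexible. The transition is asymptotically sharp, and it occurs at an initial diameter asymptotic to
\[
\left(\frac{32}{5(1-f)}\right)^{1/3}.
\]
Consequently no fixed diameter guarantees disagreement, and neither does $V<f/16$. The reason is that professed opinions are set in equilibrium. When $f$ is high, an adjustment travels through many links within one period, and this compresses the whole distribution before anybody can cut a link.

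We do not obtain the entire phase diagram. Our disagreement result concerns $f$ near one and $V\ge f(1-f)$, and the exact threshold at a fixed $f$ remains open.

Section \ref{sec:lit} reviews related work and Section \ref{sec:model} recalls the model. Section \ref{sec:results} develops the tools, which Section \ref{sec:uniform} uses to predict long-run outcomes. Section \ref{sec:concl} concludes. Proofs are in Appendix \ref{app:proofs}, and Appendix \ref{app:degroot} considers another updating rule.

\section{Related literature}\label{sec:lit}

\subsection{Opinion games on endogenous networks}

The closest work is \citet{BP}. The model, the reach of central and extreme agents in the first period, and the idea of using the diameter as a predictor are theirs. Our proofs do not rely on their propositions. Within a period, opinions solve the equations of \citet{FJ}, whose interpretation as a game is studied by \citet{BKO}. \citet{BGM} consider opinion games in which neighborhoods depend on expressed opinions.

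\subsection{Bounded confidence and polarization}

In \citet{HK}, agents average all opinions within unit distance of their own. For many agents spread evenly over an interval, \citet{W} gives computer-assisted proofs of consensus when the length is at most $5.2$ or close to $6$. Those results do not transfer to our setting, where agents have inertia, peer groups solve an optimization problem, and opinions are simultaneous best replies. From this literature we take the use of a continuum of agents to approximate a large society \citep{BHT,W}, and the study of the derivative of the opinion profile \citep{WH}.

Three other standard ideas appear below. The relation between local means and a truncated quadratic kernel underlies mean shift clustering \citep{FH,C}. Our ordering argument uses increasing differences \citep{T}, and our contraction estimate uses the overlap coefficient of \citet{Do}.

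\section{The model}\label{sec:model}

There are $n$ agents, with common parameters $f\in(0,1)$ and $V>0$. We write
\[
\e=1-f,\qquad \delta=\sqrt{V/f}.
\]
Agent $i$ enters period $t$ with opinion $x_{i,t-1}$, chooses a set $N_{i,t}$ of other agents as peers, and then professes an opinion $x_{i,t}$. Links are directed.

\subsection{Updating opinions}

Given the network, professed opinions form the unique solution of
\begin{equation}\label{eq:update}
x_{i,t}=\e x_{i,t-1}+f\mu_{i,t},
\end{equation}
where $\mu_{i,t}$ is the mean of the \emph{current} opinions $x_{j,t}$ over $j\in N_{i,t}$. An agent without peers has $\mu_{i,t}=x_{i,t}$. If $D_t$ is the stochastic matrix that computes these means, then
\begin{equation}\label{eq:series}
\mathbf x_t=\e\sum_{j\ge0}f^jD_t^j\,\mathbf x_{t-1}.
\end{equation}
In particular, a group with no outgoing links stays in the convex hull of its previous opinions.

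\subsection{Choosing peers}

Agents choose peers as if the others' opinions would not change. Agent $i$ maximizes
\begin{equation}\label{eq:payoff}
|N|\left(V-f\e\,(m_N-x_{i,t-1})^2-f\sigma_N^2\right),
\end{equation}
where $m_N$ and $\sigma^2_N$ are the mean and variance of $x_{j,t-1}$ over $j\in N$. The empty set yields zero. Ties may be broken in any way.

\subsection{Initial conditions and outcomes}

We fix $(f,V)$ and let $n\to\infty$. Initial opinions lie in $[0,1]$, and their empirical distribution converges to the uniform one. This includes equally spaced opinions and, almost surely, independent uniform draws.

\begin{definition}
The pair $(f,V)$ \textbf{leads to consensus} if, for all large $n$, all opinions converge to a common limit. It \textbf{leads to two camps} if, for all large $n$, the network eventually consists of two fixed complete components of size $n/2+o(n)$, whose opinions converge to different limits. Both properties are required for every such sequence of initial opinions and every way of breaking ties.
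\end{definition}

The dynamics is unchanged if we translate opinions, or rescale opinions and $\delta$ together. We therefore work on an initial interval $[-h,h]$, choosing $h$ as convenient. The scale-free parameter is
\[
L=2h/\delta=\sqrt{f/V}.
\]

\section{Results}\label{sec:results}

\subsection{Peer groups and ordered profiles}

For an agent with opinion $z$ who faces a measure $\nu$ of opinions, define
\begin{align*}
W(z,m)&=\{y:\ \e(y-z)^2+f(y-m)^2<\delta^2\},\\
G_\nu(z,m)&=\int\big(\delta^2-\e(y-z)^2-f(y-m)^2\big)_+\,d\nu(y).
\end{align*}
When nonempty, the \emph{window} $W(z,m)$ is an interval with center $\e z+fm$ and radius $\sqrt{\delta^2-f\e(z-m)^2}\le\delta$. We call $m$ and its window \emph{optimal at $z$} if $m$ maximizes $G_\nu(z,\cdot)$.

\begin{lemma}\label{lem:window}
Let $\nu$ be finite with bounded support, and suppose $\max_mG_\nu(z,m)>0$. Every optimal $m$ is the $\nu$-mean of $W(z,m)$. If $\nu$ is symmetric about zero, then $zm\ge0$. If $\nu$ counts the opinions of the other agents, then the mean $m$ of the chosen peer group is optimal. That group contains every other agent in $W(z,m)$ and nobody outside its closure.
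\end{lemma}

To describe a large society, we use a continuum of labels $u\in[-h,h]$, with $x_0(u)=u$.

\begin{definition}
A \textbf{profile} is an odd, strictly increasing function $x$ on $[-h,h]$, possibly with jumps. Let $\nu$ be the image of Lebesgue measure under $x$. The profile is \textbf{regular} if, for every $|z|\le x(h)$, we have $\max_mG_\nu(z,m)>0$ and every window optimal at $z$ contains $z$.
\end{definition}

Given a regular $x_{t-1}$, label $u>0$ uses the largest $m$ optimal at $x_{t-1}(u)$, and label $-u$ uses $-m$. Her peers are the interval of labels whose opinions lie in her window. Let $P_tg(u)$ be the average of $g$ over this interval, with $P_tg(0)=0$. We define $x_t$ by \eqref{eq:series} with $P_t$ in place of $D_t$, and put $\mu_t=P_tx_t$. Thus $x_t=\e x_{t-1}+f\mu_t$.

We view a finite society as a step function, by assigning $n$ equal subintervals of $[-h,h]$ to the agents in the order of their initial opinions.

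\begin{lemma}\label{lem:order}
Suppose $x_0,\dots,x_{t-1}$ are regular. Then $\mu_t$ is odd and nondecreasing, and $x_t$ is a profile. As $n\to\infty$, the period-$t$ opinions of the finite society converge to $x_t$ almost everywhere, and $\limsup_n\max_i|x_{i,t}|\le x_t(h)$.
\end{lemma}

\subsection{Irreversible outcomes}

The continuum approximates a finite society only over a bounded number of periods. The next two lemmas concern finite societies, and they allow us to reach the long run. The \emph{range} of a group is the difference between its highest and lowest opinions.

\begin{lemma}\label{lem:overlap}
Suppose that in some period every member of a group $C$ has a nonempty peer set $N_i\subseteq C$, and that $|N_i\cap N_j|\ge\beta|N_i|$ for all $i,j\in C$, where $\beta>0$. Then the range of $C$ is multiplied by at most $\e/\beta$. Moreover, the convex hull of its new opinions meets the convex hull of the means $m_{N_i}$, $i\in C$.
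\end{lemma}

\begin{lemma}\label{lem:absorb}
(i) If the range of the society is less than $\delta$, all later networks are complete and opinions reach consensus.

(ii) Suppose the society consists of two groups of sizes $n_+,n_-\ge2$, each of range at most $\gamma<\delta$, at distance at least $\Delta>2\delta$ from each other. If
\[
(n_\pm-1)(\delta^2-\gamma^2)>n_\mp(\delta^2-\e\Delta^2),
\]
then in all later periods each agent links exactly to the rest of her group, and the groups converge to different opinions.
\end{lemma}

In part (ii), a link to the other group might be profitable on its own. The groups stay apart because mixing them is too costly, and switching sides brings too few extra friends.

\section{Predicting long-run outcomes from the uniform distribution}\label{sec:uniform}

Let $s=1/\sqrt{4-3f}\in(1/2,1)$. We begin with the first network, in which a central agent reaches distance $\delta$ and an extreme agent reaches distance $2s\delta$.

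\begin{lemma}\label{lem:first}
The profile $x_0$ is regular, and the first peer interval of each $u>0$ has its midpoint in $[0,u]$. If $L>2$, this interval is $(u-\delta,u+\delta)$ for $u\le h-\delta$. For $u>h-\delta$ it is $(k,h]$, where $k=k(u)<u$ solves
\begin{equation}\label{eq:k}
\e(u-k)^2+f(h-k)^2/4=\delta^2 .
\end{equation}
For $L>2$ and large $n$, the directed diameter of the first network is $1+\lceil L-2s\rceil$, or possibly one more if $L-2s$ is an integer.
\end{lemma}

Hence a diameter of at most three requires $L\le2+2s$. This is exactly the hypothesis of our first result.

\begin{proposition}[Diameter three implies consensus]\label{prop:three}
For every $f\in(0,1)$, the pair $(f,V)$ leads to consensus if
\[
V\ge\frac{f}{4(1+s)^2}=\frac{f(4-3f)}{4\,(1+\sqrt{4-3f})^2}.
\]
For large $n$, the network is complete in every period $t>\lceil10/f\rceil$. On the original scale, the consensus opinion tends to $1/2$ as $n\to\infty$.
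\end{proposition}

The ratio of this bound to $f(4-3f)/16$ lies strictly between $4/9$ and $1$. At $f=1/2$, the sufficient value of $V$ falls from about $0.078$ to about $0.047$.

The difficulty is that extreme agents need not reach the center at first, and central agents may later choose a side. We assign to each agent on the right a fixed label down to which her peer group always extends. These guaranteed links force the distribution to contract, and the contraction in turn keeps the links profitable.

For flexible agents, consensus extends much further.

\begin{proposition}[Consensus at large diameters]\label{prop:explicit}
If $L>2$ and $(1-f)(L^3+6L)<2$, then $(f,V)$ leads to consensus, with a complete network from period $2$ on.
\end{proposition}

For example, $f=0.99$ and $V=f/25$ give initial diameter five and lead to consensus. This contradicts Proposition 6 of \citet{BP}. The argument given there keeps an agent in place when her peer group is symmetric around her. Under \eqref{eq:update} she moves, because her peers do. Appendix \ref{app:degroot} shows that $V<f/16$ is also insufficient if agents respond to past opinions instead.

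The order $(1-f)^{-1/3}$ allowed for $L$ by Proposition \ref{prop:explicit} is the correct one, and we can identify the constant. Let
\[
V^*(f)=\left(\frac{5(1-f)}{32}\right)^{2/3}.
\]

\begin{proposition}[Sharp transition]\label{prop:sharp}
For every $\eta\in(0,1)$ there is $f_0<1$ such that, for all $f\in(f_0,1)$:
\begin{enumerate}
\item[(i)] if $V\ge(1+\eta)V^*(f)$, then $(f,V)$ leads to consensus;
\item[(ii)] if $f(1-f)\le V\le(1-\eta)V^*(f)$, then $(f,V)$ leads to two camps, and the network is constant from period $3$ on.
\end{enumerate}
\end{proposition}

The constant has a simple meaning. In units where $\delta=1$, the first period turns the uniform profile into approximately $\kappa(3v-v^3)$, where $v=u/h$ and $\kappa=\e h^3$. The mean opinion of the right half is then $5\kappa/4$. If this is below one, the preferred peer groups straddle the center and the society merges. If it is above one, each half chooses peers only from itself. The threshold is thus $\kappa=4/5$.

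Since $f(1-f)=o(V^*(f))$, part (ii) extends far below the threshold. Throughout that region, the gap $\sqrt{V/(f(1-f))}$ required by the disconnection criterion of \citet[Proposition 2]{BP} is at least one, so that criterion never applies.

\begin{corollary}
Let $V_c(f)$ be the infimum of the numbers $V_0>0$ such that $(f,V)$ leads to consensus for every $V\ge V_0$. Then $V_c(f)\le f/(4(1+s)^2)$ for all $f$, and $V_c(f)/V^*(f)\to1$ as $f\to1$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

Starting from uniform opinions, a diameter of at most three guarantees consensus whatever the flexibility of the agents. A large diameter has to be read together with flexibility, because the diameter at which society first splits grows like $(1-f)^{-1/3}$.

Two questions remain. One is the value of $V_c(f)$ at a fixed $f$, for which we have no positive lower bound unless $f$ is near one. The other is whether disagreement persists for all $V<f(1-f)$. It would be unsafe to assume monotonicity in $V$: in the bounded confidence model, simulations show consensus reappearing as agents become less tolerant \citep{L,W}.

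\appendix

\section{Proofs}\label{app:proofs}

\subsection*{Proof of Lemma \ref{lem:window}}

Maximize $\int_S(\delta^2-\e(y-z)^2-f(y-m)^2)\,d\nu$ jointly over $m$ and the group $S$. For fixed $m$ the maximum is $G_\nu(z,m)$. It is attained exactly when $S$ lies between the window and its closure, up to null sets. For fixed $S$ of positive mass, the unique maximizer is the mean $m_S$, and the value is
\[
\nu(S)\big(\delta^2-\sigma_S^2-\e(m_S-z)^2\big).
\]
For a counting measure this is \eqref{eq:payoff} divided by $f$. Comparing the two orders of maximization proves the claims about means and peer groups. If $\nu$ is symmetric and $zm_S<0$, reflecting $S$ strictly increases the value. \qed

\bigskip
We will repeatedly use the following consequence.

\begin{lemmaA}
Let $x$ be a profile with $\max_mG_\nu(z,m)>0$ for all $|z|\le a=x(h)$. Suppose the opinions in the finite societies converge to $x$ almost everywhere, with $\limsup_n\max_i|x_i|\le a$. Take any sequence of agents from societies of growing size. Along a subsequence, their opinions converge to some $z\in[-a,a]$, the means of their chosen groups converge to some $m$ optimal at $z$, and their peer sets converge in measure to $x^{-1}(W(z,m))$.
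\end{lemmaA}

\begin{proof}
Give each agent mass $2h/n$, and take a subsequence along which opinions and means converge. The objective functions converge uniformly to $G_\nu(z,\cdot)$, since omitting the agent herself changes them by $O(1/n)$. So the limit mean is optimal and the endpoints of the windows converge. The last claim follows because $\nu$ has no atoms.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:order}}

Let $\nu$ be the distribution of $x_{t-1}$. Both $z$ and $m$ belong to $W(z,m)$ exactly on the strip
\[
\Sigma=\{(z,m):\ \max(f,\e)(z-m)^2<\delta^2\}.
\]
Optimal pairs lie in $\Sigma$, by regularity and Lemma \ref{lem:window}. On $\Sigma$, implicit differentiation shows that both endpoints of the window increase in $z$ and in $m$.

Let $m_1,m_2$ be optimal at $z_1<z_2$, and suppose $m_1>m_2$. Then $[z_1,z_2]\times[m_2,m_1]\subset\Sigma$. For $z\in[z_1,z_2]$,
\[
\partial_zG_\nu(z,m_1)-\partial_zG_\nu(z,m_2)
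=2\e\int_{W(z,m_1)\triangle W(z,m_2)}|y-z|\,d\nu(y)\ge0,
\]
and this expression is continuous in $z$. Its integral over $[z_1,z_2]$ equals
\[
[G_\nu(z_2,m_1)-G_\nu(z_2,m_2)]+[G_\nu(z_1,m_2)-G_\nu(z_1,m_1)],
\]
a sum of two nonpositive terms. So both terms and the integrand vanish. Thus $m_2$ is also optimal at $z_1$, and the two windows at $z_1$ agree up to a $\nu$-null set. Their means are then equal, a contradiction.

Optimal windows are therefore ordered, and they are unique except at countably many $z$. It follows that $P_t$ preserves odd nondecreasing functions. By \eqref{eq:series}, $\mu_t$ is such a function, and $x_t=\e x_{t-1}+f\mu_t$ is a profile.

We prove convergence by induction, the case $t=0$ being our assumption. By Lemma A and uniqueness, the peer set of almost every label converges in measure to its continuum interval, which has positive length. Hence $D_tg_n\to P_tg$ almost everywhere whenever $g_n\to g$ boundedly almost everywhere. Apply this to each term of \eqref{eq:series}.

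Finally, apply Lemma A to the agents with the highest period-$t$ opinion. Their previous opinions tend to some $z\le x_{t-1}(h)$. The endpoints of their limiting peer interval are at most those of label $h$. So the limit of their new opinions is at most $\e x_{t-1}(h)+f\mu_t(h)=x_t(h)$. The lowest opinions are treated in the same way. \qed

\subsection*{Proof of Lemma \ref{lem:overlap}}

Let $R$ and $R'$ be the old and new ranges. Any two rows of $D_t$ indexed by $C$ have common mass at least $\beta$. Thus $R'\le\e R+(1-\beta)R'$, which gives the first claim. Let $\pi$ be a stationary distribution of $D_t$ restricted to $C$. By \eqref{eq:update}, $\pi\mathbf x_t=\pi\mathbf x_{t-1}=\pi D_t\mathbf x_{t-1}$, which gives the second. \qed

\subsection*{Proof of Lemma \ref{lem:absorb}}

(i) If $z,m,y$ lie in an interval of length less than $\delta$, then $y\in W(z,m)$. The network is therefore complete by Lemma \ref{lem:window}. On a complete network, \eqref{eq:update} multiplies all differences of opinion by $\e/(1+f/(n-1))<1$. Iterating gives consensus, since the convex hulls are nested.

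(ii) The closure of a window cannot meet both groups. After dividing payoffs by $f$, an agent's own group gives her at least $(n_\pm-1)(\delta^2-\gamma^2)>0$. A subset of the other group gives at most $n_\mp(\delta^2-\e\Delta^2)_+$. She therefore chooses within her group, and takes all of it as in (i). Each group contracts within its convex hull, so the hypotheses persist. \qed

\subsection*{Proof of Lemma \ref{lem:first}}

Clearly $G_\nu(z,z)>0$ for $|z|\le h$. By symmetry and Lemma \ref{lem:window}, we may take an optimal pair with $z,m\ge0$. Then $m$ is the midpoint of $W\cap[-h,h]$, and the center $\e z+fm$ of $W$ is nonnegative.

If $h\notin W$, then $W\subset[-h,h]$. Its center is $m$, so $m=z$, the radius is $\delta$, and $z\le h-\delta$. If $h\in W$, then $m$ is at most the center. Hence $m\le z\le h$ and $z\in W$. Also $z$ is at least the center, which exceeds $h-\delta$. When $L>2$, the lower endpoint $k$ of $W$ exceeds $-h$, so $m=(h+k)/2$ and \eqref{eq:k} follows.

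By \eqref{eq:k}, label $h$ reaches down to $h-2s\delta<h-\delta$. Each further link advances by $\delta$, until $-h$ is reached. Since windows are ordered and symmetric, no pair of agents needs more links. Lemma A gives uniform convergence of the finite windows to these ones, and the statement on the diameter follows. \qed

\subsection*{Proof of Proposition \ref{prop:three}}

Choose the scale $h=1+s$. The hypothesis becomes $\delta\ge1$, and
\[
f=\frac{4s^2-1}{3s^2},\qquad \e=\frac{1-s^2}{3s^2}.
\]
Define
\[
M_1(u)=s^2+(1-s)u,\qquad M(u)=\frac{3s-1}{2}+\frac{3(1-s)}{2h}\,u,
\]
and put $\ell_1=2M_1-h$ and $\ell=2M-h$. On $[0,h]$ we have $0<M_1\le M\le1$, with $M_1(s)=s$ and $M_1(h)=M(h)=1$. The slope of $M$ is at most $1/2$, and $\ell(u)=(1-s)(3u/h-2)$. We will show that, from period $2$ on, the peers of $u>0$ extend down to $\ell(u)$.

\medskip\noindent\textbf{Step 0: two tools.}
For a bounded odd function $g$, let $Tg(k)$ be its average over $(k,h)$, and let
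\[
b(g)=\sup_{0\le k<h}\frac{\int_k^hg(v)\,dv}{\int_k^hv\,dv},\qquad b_t=b(x_t).
\]
Oddness gives $Tg(k)\le b(g)(h+k)/2$ for all $|k|<h$. If $g\le\bar g$ on $(0,h]$ and $\bar g(u)/u$ is nonincreasing, then
\begin{equation}\label{eq:tail}
b(g)\le\frac2{h^2}\int_0^h\bar g ,
\end{equation}
because the ratio for $\bar g$ is largest at $k=0$.

Next, use the norm $\|(p,q)\|=(\e p^2+fq^2)^{1/2}$. For $k\le u$ with $|k|<h$, set
\[
R_t(u,k)=\big\|\big(x_t(u)-x_t(k^-),\ Tx_t(k)-x_t(k^-)\big)\big\|,
\]
where $k^-$ denotes a left limit. Suppose $x_t$ is regular and the peer interval of $u>0$ in period $t+1$ has lower end $k>-h$. Then
\begin{equation}\label{eq:cut}
k\le u\quad\text{and}\quad R_t(u,k)\ge1 .
\end{equation}
Indeed, her window contains $x_t(u)$ but not $x_t(k^-)$, and its mean $m$ satisfies $x_t(k^-)\le m\le Tx_t(k)$.

\medskip\noindent\textbf{Step 1: the first period.}
The function $R_0(u,k)=\|(u-k,(h-k)/2)\|$ is convex, and it is strictly decreasing in $k\le u$. It equals one at $(s,s-1)$ and at $(h,1-s)$, both of which lie on the graph of $\ell_1$. Therefore
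\begin{equation}\label{eq:R0}
R_0(u,k)<1\quad\text{whenever }\max\{\ell_1(u),s-1\}<k\le u.
\end{equation}
For $u\ge s$ this follows by convexity. For $u<s$ both entries lie in $[0,1)$.

By Lemma \ref{lem:first}, $P_1$ preserves inequalities on $(0,h]$ between odd functions, and $P_1x_0\le x_0$ there. So $x_1(u)\le u$ and $\mu_1(u)\le u$ for $u>0$, and $b_1\le1$. For $u\ge s$, \eqref{eq:cut} and \eqref{eq:R0} show that the peers of $u$ extend down to $\ell_1(u)$. As $x_1$ is increasing,
\[
\mu_1(u)\le Tx_1(\ell_1(u))\le b_1M_1(u)\qquad(u\ge s).
\]
In particular $\mu_1\le1$. Apply \eqref{eq:tail} to $\mu_1$, with $\bar g(u)=u$ below $s$ and $\bar g=b_1M_1$ from $s$ on. We obtain $b_1\le\e+f(s^2+b_1h)/h^2$, that is,
\[
\frac1{b_1}\ge1+\frac{s(4s^2-1)}{Q(s)},\qquad Q(s)=1+2s-s^2-2s^3+3s^4 .
\]
The polynomial $Q$ is convex on $[1/2,1]$, with $Q(1/2)=27/16$ and $Q(1)=3$. Hence $Q(s)\le27s/8$, and
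\begin{equation}\label{eq:b1}
\frac1{b_1}\ge1+\frac8{27}(4s^2-1)\ge s+\frac12 .
\end{equation}

\medskip\noindent\textbf{Step 2: links across the center.}
We claim that
\begin{equation}\label{eq:R1}
R_1(u,k)<1\quad\text{whenever }u>0\text{ and }\ell(u)<k\le0 .
\end{equation}
By Step 1, $R_1(u,k)$ is at most the convex function $F(u,k)=\|(u-k,\ b_1(h+k)/2-k)\|$. The region in \eqref{eq:R1} lies in the triangle with vertices $(0,0)$, $(2h/3,0)$ and $(0,-\lambda)$, where $\lambda=2(1-s)$. It avoids the side opposite the origin. Since $F(0,0)<1$, it is enough to check $F\le1$ at the other two vertices.

We have $F(2h/3,0)\le R_0(2h/3,0)\le1$, by \eqref{eq:R0} and $\ell_1\le\ell$. At the last vertex $F^2=\e\lambda^2+fY^2$, where $Y=b_1M(0)+\lambda>0$. By \eqref{eq:b1},
\[
Y-1\le\frac{3s-1}{2s+1}-(2s-1)=\frac{3s-4s^2}{2s+1}\le\frac{1-s}{2s+1}.
\]
It follows that
\begin{align*}
(4s^2-1)(Y^2-1)&\le(2s-1)(1-s)\Big(2+\frac{1-s}{2s+1}\Big)\\
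&\le(2s-1)(1-s)\big(2+(1-s)(2s+1)\big)=(1-s^2)(1-\lambda^2).
\end{align*}
This says $f(Y^2-1)\le\e(1-\lambda^2)$, or $F\le1$, and proves \eqref{eq:R1}.

\medskip\noindent\textbf{Induction step.}
Let $t\ge1$. Assume that $x_0,\dots,x_{t-1}$ are regular, and that in periods $2,\dots,t$ the peer interval of each $u>0$ has lower end at most $\ell(u)$. This holds for $t=1$. We prove it for $t+1$ in three parts.

\smallskip\emph{(a) Contraction.} For $2\le\tau\le t$ and $u>0$, we have $\mu_\tau(u)\le Tx_\tau(\ell(u))\le b_\tau M(u)$. By \eqref{eq:tail}, $b(\mu_\tau)\le(1-\frac{1-s}{2h})b_\tau$. Since $b_\tau\le\e b_{\tau-1}+fb(\mu_\tau)$, we obtain
\begin{equation}\label{eq:bt}
\frac1{b_\tau}\ge\frac1{b_{\tau-1}}\Big(1+\frac{4s^2-1}{2h^2}\Big).
\end{equation}
Thus $0\le\mu_\tau\le1$ on $(0,h]$ for all $1\le\tau\le t$. Using $h^2\ge4s$, we also have
\[
(2s+1)\Big(\frac8{27}+\frac1{2h^2}\Big)=\frac{8(2s+1)}{27}+\frac12-\frac{s^2}{2h^2}\ge\frac{8(2s+1)}{27}+\frac12-\frac s8>1
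\]
for $s\ge1/2$. With \eqref{eq:b1} and \eqref{eq:bt}, this gives $1/b_\tau\ge1+(2s-1)$, that is,
\begin{equation}\label{eq:b2}
2s\,b_\tau\le1\qquad(2\le\tau\le t).
\end{equation}

\smallskip\emph{(b) Regularity of $x_t$.} Write $a_t=x_t(h)$. By (a), $x_t(v)-\e^tv\in[0,1-\e^t]$ for $v>0$. Given $z\in[0,a_t]$, let $u=\min\{h,z\e^{-t}\}$, so that $z-\e^tu\in[0,1-\e^t]$ too. All positive labels close enough to $u$ have opinions at distance less than one from $z$. Hence $G_\nu(z,z)>0$.

An optimal $m$ has $zm\ge0$, so $|z-m|\le a_t\le a_1$. To conclude that $z\in W(z,m)$, it suffices to show $fa_1^2<1$. Step 1 gives
\[
a_1\le\e h+fb_1=1+\e s-f(1-b_1).
\]
If $f\le3/5$, then $s<0.7$ and $fa_1^2\le f(1.7-0.7f)^2\le0.6\cdot1.28^2<1$. If $f\ge3/5$, then \eqref{eq:b1} gives $f(1-b_1)\ge\frac23f(s-\frac12)\ge\e(s-\frac12)$. So $a_1\le1+\e/2<f^{-1/2}$.

\smallskip\emph{(c) Persistence of links.} Fix $u>0$ and $\ell(u)<k\le u$ with $k<h$. Consider the nonnegative numbers
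\[
\mu_\tau(u)-\mu_\tau(k^-)\qquad\text{and}\qquad T\mu_\tau(k)-\mu_\tau(k^-).
\]
Whenever both are at most one, the triangle inequality gives $R_\tau(u,k)\le\e R_{\tau-1}(u,k)+f$.

If $k>0$, both are at most one for $1\le\tau\le t$ by (a), and $R_0(u,k)<1$ by \eqref{eq:R0}. If $k\le0$ and $2\le\tau\le t$, then $M(u)\le(h+k)/2$, so both are at most
\[
b_\tau\Big(\frac{h-|k|}2+M(|k|)\Big)\le b_\tau\Big(\frac h2+M(0)\Big)=2s\,b_\tau\le1
\]
by \eqref{eq:b2}. In this case $R_1(u,k)<1$ by \eqref{eq:R1}. In either case $R_t(u,k)<1$. By \eqref{eq:cut}, the peer interval of $u$ in period $t+1$ has lower end at most $\ell(u)$. This completes the induction.

\medskip\noindent\textbf{Conclusion.}
Since $4s^2-1=3fs^2$ and $s\ge1/2$, \eqref{eq:b1} and \eqref{eq:bt} give $b_t\le(1+f/6)^{-t}$. Moreover $a_t\le\e a_{t-1}+fb_t$ and $\e h(1+f/6)+f\le h$. By induction, $a_t\le h(1+f/6)^{-t}$. At $t=\lceil10/f\rceil$ this yields $2a_t\le4e^{-10/7}<1\le\delta$. Lemmas \ref{lem:order} and \ref{lem:absorb}(i) now give complete networks and consensus for large $n$. The consensus opinion lies in the convex hull of opinions at every date, and $a_t\to0$. So it tends to the center as $n\to\infty$. \qed

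\subsection*{Proof of Proposition \ref{prop:explicit}}

Choose the scale $\delta=1$, so that $h=L/2>1$. Differentiating \eqref{eq:k} gives
\[
0\le k'(u)=\frac{\e(u-k)}{\e(u-k)+f(h-k)/4}\le\min\{1,4\e/f\}.
\]
The first peer intervals have Lipschitz endpoints and length at least one, so $x_1=\e x_0+fP_1x_1$ is Lipschitz. Its derivative $w\ge0$ is even and satisfies
\begin{align}
w(u)&=\e+\frac f2\int_{u-1}^{u+1}w(v)\,dv &&(|u|<h-1),\label{eq:w}\\
w(u)&=\e+fk'(u)\int_k^h\frac{h-v}{(h-k)^2}\,w(v)\,dv &&(h-1<u<h).\nonumber
\end{align}
Taking suprema gives $w\le1$. The kernel in the second line has mass $1/2$, so
\begin{equation}\label{eq:layer}
0\le w(u)\le3\e\qquad(h-1<|u|<h).
\end{equation}

We use the following maximum principle, which is also proved by taking suprema. Let $g$ be bounded, with $g(u)\le\frac f2\int_{u-1}^{u+1}g$ for $|u|<h-1$. If $g\le c$ for $|u|>h-1$, where $c\ge0$, then $g\le c$ for $|u|<h-1$ too.

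The average of $\bar w(u)=3\e(1+h^2-u^2)$ over $(u-1,u+1)$ is $\bar w(u)-\e$. So the principle applies to $w-\bar w$ with $c=0$. Integrating $w\le\bar w$, we find
\[
2x_1(h)\le\e(4h^3+6h)=\e(L^3+6L)/2<1 .
\]
Lemmas \ref{lem:order} and \ref{lem:absorb}(i) finish the proof. \qed

\subsection*{Proof of Proposition \ref{prop:sharp}}

Keep the scale $\delta=1$, and let
\[
\kappa=\e h^3=\tfrac45\,(fV^*(f)/V)^{3/2}.
\]
If the proposition fails, it fails along a sequence of parameters with $\e\to0$ and $\kappa\to\kappa_0$. Here $\kappa_0<4/5$ for part (i). For part (ii), $\kappa_0\in(4/5,\infty]$ and $\e h^2\le1/4$. By Proposition \ref{prop:three} we may assume $h>1$, and then Proposition \ref{prop:explicit} excludes $\kappa_0=0$. So $h\to\infty$.

Steps 1 to 3 concern the continuum profile $x_1$, with limits taken along this sequence. Write $a=x_1(h)\le h$, and let $\nu$ be the distribution of $x_1$. Note that $\e a\to0$. Since $x_1$ is continuous, $G_\nu(z,z)>0$ on $[-a,a]$. Thus Lemma A applies at each fixed parameter pair.

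\medskip\noindent\textbf{Step 1: the shape of $x_1$.}
Let $\omega>0$ solve $f\sinh\omega=\omega$, so that $\omega^2\sim6\e$. The function
\[
\psi(u)=1-\frac{\cosh\omega u}{\cosh\omega h}
\]
solves \eqref{eq:w}, and $0\le\psi\le\omega^2h$ for $h-1\le|u|\le h$. By \eqref{eq:layer} and the maximum principle applied to $\pm(w-\psi)$,
\begin{equation}\label{eq:psi}
w=\psi+O(\e h)\quad\text{uniformly.}
\end{equation}

\medskip\noindent\textbf{Step 2: optimal windows when $\kappa_0<\infty$.}
Here $\e h^2\to0$, so $\psi(u)\sim3\e(h^2-u^2)$. By \eqref{eq:psi}, $x_1(hv)$ converges uniformly to $g(v)=\kappa_0(3v-v^3)$ on $[-1,1]$. Hence, uniformly for $|z|,|m|\le a$,
\[
G_\nu(z,m)/h\ \longrightarrow\ \Phi(m)=\int_{-1}^1\big(1-(g(v)-m)^2\big)_+\,dv .
\]
All optimal windows therefore approach intervals $(m-1,m+1)$ with $m$ maximizing the even function $\Phi$. As in Lemma \ref{lem:window}, such an $m$ is the mean of the values of $g$ in its interval.

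Suppose the labels in that interval are those above some $v\in(-1,1)$, so that $g(v)=m-1$. The mean condition then reads $E(v)=1$, where
\[
E(v)=\frac1{1-v}\int_v^1g-g(v)=\frac{\kappa_0}4(1-v)^2(5+3v)=\frac{\kappa_0}4\big(5-v(7+v-3v^2)\big).
\]
The function $E$ exceeds $5\kappa_0/4$ on $(-1,0)$, and decreases strictly from $5\kappa_0/4$ to $0$ on $[0,1]$.

Let $\kappa_0<4/5$. A maximizer $m\ge1$ would have $m+1>g(1)$, and thus $E(v)=1$ for some $v\ge0$. This is impossible. The maximizers form a compact subset of $(-1,1)$, so eventually all optimal windows contain a fixed neighborhood of zero. By Lemma A, there is a fixed $\beta>0$ such that any two period-$2$ peer sets share at least $\beta n$ agents, for large $n$. By Lemma \ref{lem:overlap}, the range after period $2$ is at most $3\e a/\beta$, which is eventually less than one. Lemma \ref{lem:absorb}(i) gives consensus. This proves part (i).

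Let $\kappa_0>4/5$, and let $m\ge0$ be a maximizer. The density of the values of $g$ is strictly convex, since its derivative at $g(v)$ is $2v/(9\kappa_0^2(1-v^2)^3)$. If $m+1<g(1)$, then $\Phi$ is strictly convex near $m$, which is impossible. Hence $m+1\ge g(1)$, while $m-1>g(-1)$. So $E(v)=1$, and this equation has a unique solution, which is positive. The maximizers are therefore $\pm m^*$ for a single $m^*>1$.

In this last case we have shown that, for some fixed $c>0$, the following holds far enough along the sequence.
\begin{quote}
\textbf{(S)} For all $|z|\le a$, every optimal $m$ satisfies $|m|\ge\max\{1+c,ca\}$. Any two optimal windows whose means have the same sign share at least a fraction $2c$ of the mass of each.
\end{quote}

\noindent\textbf{Step 3: property (S) also holds when $\kappa_0=\infty$.}
We write $\asymp$ for equality up to bounded positive factors. Since $\omega h$ is bounded, $\psi(h-r)\asymp\e hr$ for $0\le r\le h$. For $r=o(h)$ we have $\psi(h-r)\sim r\omega\tanh\omega h$. Put
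\[
r_0=\big(2/(\omega\tanh\omega h)\big)^{1/2}\asymp(\e h)^{-1/2}.
\]
Then $r_0\to\infty$ and $r_0/h\asymp\kappa^{-1/2}\to0$. From \eqref{eq:psi} we obtain $a\asymp\kappa\to\infty$ and
\begin{align}
a-x_1(h-r_0v)&\to v^2 &&\text{locally uniformly in }v\ge0,\label{eq:edge}\\
w(h-r)&\asymp r/r_0^2 &&\text{for }r_0\le r\le h.\nonumber
\end{align}
So every window has mass $O(r_0)$. For fixed $K\ge1$, a window at distance more than $2K^2$ from both $\pm a$ eventually has mass $O(r_0/K)$, with a constant independent of $K$.

On the other hand, $\e a^2\le1/4$. Thus each $z\in[0,a]$ has $G_\nu(z,a)\ge\frac12\nu([a-\frac12,a])\asymp r_0$, and symmetrically for $z\le0$. A window of radius $\varrho$ has value at most $\varrho^2$ times its mass. Consequently all optimal windows lie within a bounded distance of $a$ or $-a$, and have radius at least some fixed $c_1>0$.

Take any sequence of optimal windows near $a$, and measure positions by their depth $\zeta$ below $a$. By \eqref{eq:edge}, $\nu/r_0$ converges locally to the measure with density $1/(2\sqrt\zeta)$ on $\zeta>0$. Along a subsequence, the windows converge to $(y-\varrho,y+\varrho)$, where $y\ge0$ and $c_1\le\varrho\le1$. The center and the mean of an optimal window differ by at most $2\e a\to0$. So $y$ is the mean of the limit window. The density is strictly decreasing, and this forces $y<\varrho$.

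Eventually, then, every optimal window near $a$ contains $[a-c_1/2,a]$ and lies above $a-3$. By \eqref{eq:edge}, the ratio of the masses of $[a-c_1/2,a]$ and $[a-3,a]$ tends to $\sqrt{c_1/6}$. By symmetry, (S) follows.

\medskip\noindent\textbf{Step 4: property (S) gives two camps.}
Put $\gamma=3\e a/c$ and $\Delta=\max\{2+c,ca\}$. Fix parameters so far along the sequence that (S) holds and
\[
2\e a<c/2,\qquad \gamma<\min\{1,c/4\},\qquad \gamma^2<\e\Delta^2 .
\]
The last inequality holds as soon as $9\e<c^4$. Every optimal window is then at distance at least $c/2$ from zero.

Now let $n\to\infty$. Divide the agents into $C_+$ and $C_-$ according to the sign of the mean of the group they choose in period $2$. By Lemma A, (S) and the inequality $zm\ge0$, for each fixed $\theta>0$ and large $n$, all agents with $\pm x_{i,1}\ge\theta$ belong to $C_\pm$. Hence $|C_\pm|=n/2+o(n)$, and neither group has an outgoing link.

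By (S) and Lemma A, Lemma \ref{lem:overlap} applies to each group with $\beta=c$. After period $2$, each group has range at most $\gamma$. Their distance is at least
\[
2\max\{1+c,ca\}-2\gamma-o(1)\ge\Delta .
\]
Since $\gamma^2<\e\Delta^2$ and $|C_+|/|C_-|\to1$, Lemma \ref{lem:absorb}(ii) applies for large $n$. This proves part (ii). \qed

\section{Responding to past opinions}\label{app:degroot}

In parts of their analysis, \citet{BP} use the matrix $(1-f)I+fD_t$, as in \citet{D}. This replaces \eqref{eq:update} with $x_{i,t}=\e x_{i,t-1}+fm_{N_{i,t}}$. The condition $V<f/16$ does not imply disagreement under this rule either.

\begin{proposition}
Under this rule, for each $V\in(1/18,1/16)$, the pair $(f,V)$ leads to consensus for all $f$ close enough to one.
\end{proposition}

\begin{proof}
Take $\delta=1$. We let $n\to\infty$ first and $f\to1$ second, so that $h\to h_0\in(2,3/\sqrt2)$. By Lemma \ref{lem:first}, the distribution after period $1$ tends to Lebesgue measure on $[-q,q]$ plus unit atoms at $\pm q$, where $q=h_0-1>1$. Let $\Phi(m)$ be the integral of $(1-(y-m)^2)_+$ against this measure.

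A window without atoms has value at most $4/3$, while $\Phi(q)=5/3$. So the window of a maximizer $m=q-d\ge0$ contains exactly the atom at $q$. The mean condition is $d+(d^2-1)/2=0$, which gives $d=\sqrt2-1$. The maximizers are thus $\pm p$, with $0<p=h_0-\sqrt2<1/\sqrt2$.

By Lemma A and the inequality $zm\ge0$, all opinions after period $2$ approach $\pm p$, with half of the society on each side. The objective in period $3$ therefore tends to a multiple of
\[
(1-(m-p)^2)_++(1-(m+p)^2)_+ .
\]
As $2(1-p^2)>1$, its unique maximizer is zero. So the range after period $3$ is less than one, for $f$ near one and $n$ large. All later networks are complete, and differences of opinion are multiplied in each period by $\e-f/(n-1)$, which has absolute value less than one.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bhawalkar et~al.(2013)]{BGM}
Bhawalkar, K., S. Gollapudi, and K. Munagala (2013). Coevolutionary opinion formation games. \emph{Proceedings of the 45th ACM Symposium on Theory of Computing}, 41--50.

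\bibitem[Bindel et~al.(2015)]{BKO}
Bindel, D., J. Kleinberg, and S. Oren (2015). How bad is forming your own opinion? \emph{Games and Economic Behavior} 92, 248--265.

\bibitem[Blondel et~al.(2009)]{BHT}
Blondel, V., J. Hendrickx, and J. Tsitsiklis (2009). On Krause's multi-agent consensus model with state-dependent connectivity. \emph{IEEE Transactions on Automatic Control} 54, 2586--2597.

\bibitem[Bolletta and Pin(2025)]{BP}
Bolletta, U. and P. Pin (2025). Dynamic opinion updating with endogenous networks. \emph{European Economic Review} 176, 105045. arXiv:2405.01341.

\bibitem[Cheng(1995)]{C}
Cheng, Y. (1995). Mean shift, mode seeking, and clustering. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence} 17, 790--799.

\bibitem[DeGroot(1974)]{D}
DeGroot, M. (1974). Reaching a consensus. \emph{Journal of the American Statistical Association} 69, 118--121.

\bibitem[Dobrushin(1956)]{Do}
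Dobrushin, R. (1956). Central limit theorem for nonstationary Markov chains, I. \emph{Theory of Probability and Its Applications} 1, 65--80.

\bibitem[Friedkin and Johnsen(1990)]{FJ}
Friedkin, N. and E. Johnsen (1990). Social influence and opinions. \emph{Journal of Mathematical Sociology} 15, 193--206.

\bibitem[Fukunaga and Hostetler(1975)]{FH}
Fukunaga, K. and L. Hostetler (1975). The estimation of the gradient of a density function, with applications in pattern recognition. \emph{IEEE Transactions on Information Theory} 21, 32--40.

\bibitem[Hegselmann and Krause(2002)]{HK}
Hegselmann, R. and U. Krause (2002). Opinion dynamics and bounded confidence: models, analysis and simulation. \emph{Journal of Artificial Societies and Social Simulation} 5(3).

\bibitem[Lorenz(2006)]{L}
Lorenz, J. (2006). Consensus strikes back in the Hegselmann--Krause model of continuous opinion dynamics under bounded confidence. \emph{Journal of Artificial Societies and Social Simulation} 9(1).

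\bibitem[Topkis(1978)]{T}
Topkis, D. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research} 26, 305--321.

\bibitem[Wedin(2021)]{W}
Wedin, E. (2021). A rigorous formulation of and partial results on Lorenz's ``consensus strikes back'' phenomenon for the Hegselmann--Krause model. arXiv:2107.12906.

\bibitem[Wedin and Hegarty(2014)]{WH}
Wedin, E. and P. Hegarty (2014). The Hegselmann--Krause dynamics for continuous agents and a regular opinion function do not always lead to consensus. arXiv:1402.7184.

\end{thebibliography}

\end{document}
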